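\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bS{\mathbf{S}}
\def\T{\mathbf{T}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\g{\gamma}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of norm convergence for the iterative\\
thresholding algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the thresholded Landweber iteration for linear inverse problems
with a weighted $\ell^p$-penalty, $1\le p\le 2$. Daubechies, Defrise and
De Mol proved that it converges in norm to a minimizer of the penalized
least-squares functional. We give a short proof of their theorem under its
original hypotheses. The proof consists of one inequality, obtained by
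expanding squares, and one application of Fatou's lemma. It treats all $p$ at
once, uses no fixed-point theory, and does not presuppose that a minimizer
exists. We also deduce the accompanying regularization theorem.
\end{abstract}

\section{Introduction}

\subsection{Linear inverse problems with a sparsity constraint}

Suppose that an object $f$ in a Hilbert space $\cH$ is to be recovered from a
noisy observation $g\in\cH'$ of $Kf$, where $K$ is a bounded linear operator
from $\cH$ to a second Hilbert space $\cH'$. Minimizing the discrepancy
$\|Kf-g\|^2$ alone is in general unstable. If $f$ is expected to have few
large coefficients $f_\g=\langle f,\varphi_\g\rangle$ in an orthonormal basis
$(\varphi_\g)_{\g\in\Gamma}$, one minimizes instead
\begin{equation}\label{Phi}
\Phi(f)=\|Kf-g\|^2+P(f),\qquad
P(f)=\sum_{\g\in\Gamma}w_\g|f_\g|^p\in[0,\infty],
\end{equation}
with $1\le p\le2$ and weights $w_\g\ge c>0$. To do so, Daubechies, Defrise and
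De Mol \cite{DDD} alternate a Landweber step with a shrinkage of the
coefficients. Their main theorem \cite[Theorem 3.1]{DDD} states that if
$\|K\|<1$, then the iterates converge in norm to a minimizer of $\Phi$, from
any starting point.

Two features make this delicate. The sets $\{P\le B\}$ need not be compact, so
that part of the norm of the iterates could drift off to ever new basis
vectors. Moreover, for $p=1$ there may be many minimizers.

\subsection{A summary of the argument}

In section 2 we derive one inequality for the iterates $f^n$. It shows that
$\Phi(f^n)$ decreases to a limit $m$. It also shows that if $\Phi(z)\le m$,
then every step reduces the squared distance to $z$ by at least $m-\Phi(z)$.

In section 3 we take for $z$ a weak accumulation point $f^\star$ of the
iterates. For small $\eta>0$, the series for $P(f^n)-\eta\|f^n\|^2$ has
non-negative terms, and Fatou's lemma applied to this series gives
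\[
m-\Phi(f^\star)\ \ge\ \eta\,\liminf_{n\to\infty}\|f^n-f^\star\|^2 .
\]
A squared distance cannot drop by a fixed positive amount forever. Both sides
therefore vanish, and the distances, being monotone, tend to zero. Section 4
obtains the regularization theorem of \cite{DDD} from the same use of Fatou's
lemma, and section 5 lists some extensions.

Beyond elementary convexity we use three textbook facts: a bounded sequence in
a Hilbert space has a weakly convergent subsequence; the norm of a weak limit
is at most the lower limit of the norms; and
$\sum_\g\liminf_n a_{n,\g}\le\liminf_n\sum_\g a_{n,\g}$ whenever
$a_{n,\g}\ge0$ (Fatou's lemma for sums).

\subsection{Related work}

The proof in \cite{DDD} has two stages. The iteration map is shown to be
non-expansive and asymptotically regular, so that Opial's theorem \cite{Opi}
gives weak convergence to a fixed point, which is then identified as a
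minimizer. Three more lemmas upgrade this to norm convergence; the last of them
partitions the index set, differently for $p=1$ and for $p>1$. Combettes and
Wajs \cite{CW} and Combettes and Pesquet \cite{CP} extended the theorem within
the general theory of forward-backward splitting.

Later proofs start from a minimizer and study the problem around it. For $p=1$,
Bredies and Lorenz \cite{BL} combine a rate for $\Phi(f^n)-\min\Phi$ with a
lower bound for a Bregman distance on a subspace of finite codimension. For
$p>1$ one uses quantitative convexity estimates for $\ell^p$ instead
\cite{Bre,BL,CSV}. The simplest published proof that we know is that of
Garrigos, Rosasco and Villa \cite{GRV}. Building on the convergence theory of
forward-backward splitting, they show that the iterates are eventually
supported in a finite set determined by the dual solution. This requires an
$\ell^1$-term in the penalty, and so does not cover \eqref{Phi} for $p>1$.
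These approaches also yield rates for $\|f^n-f^\star\|$, which ours does not.

Our ingredients have precedents. Lemma \ref{step} is the standard one-step
estimate for proximal methods; see G\"uler \cite{Gul} and Beck and Teboulle
\cite{BT}. Passing from a subsequence to the whole sequence by monotonicity of
distances is the classical Fej\'er argument. Lemma \ref{fatou} is an inequality
form of the Kadec--Klee property of $P$, which says that weak convergence of
$v^n$ to $v$ and $P(v^n)\to P(v)<\infty$ together imply norm convergence. This
property is proved in \cite[Lemma 4.3]{DDD} and by Grasmair, Haltmeier and
Scherzer \cite[Lemma 2]{GHS}, in both cases in order to study regularization
rather than the iteration. Applying Fatou's lemma to a non-negative difference
is a familiar device \cite{GHS,Nov}, and keeping a remainder term in it is the
idea of Brezis and Lieb \cite{BrLi}.

The argument closest to ours is the one that can be assembled from \cite{BT}
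and \cite{GHS}. One proves that $\Phi$ is coercive and weakly lower
semicontinuous, hence has a minimizer; then that $\Phi(f^n)\to\min\Phi$; then
that discrepancy and penalty converge separately along a weakly convergent
subsequence. One finishes with the Kadec--Klee lemma and Fej\'er monotonicity.
We have not seen this written out, but it may well be known to specialists. Our
contribution is to shorten it further. A single application of Fatou's lemma
replaces the semicontinuity of $P$, the separate convergence and the
Kadec--Klee lemma, and no information on $\min\Phi$ is needed beforehand.

\section{The iterative algorithm and a basic inequality}

We work with real scalars; for complex ones see Remark \ref{complex}. Let
$w>0$. For $p>1$, the shrinkage function $S_{w,p}:\R\to\R$ is the inverse of
the increasing bijection $s\mapsto s+\frac{wp}{2}\sign(s)|s|^{p-1}$. For $p=1$
it is the soft thresholding $S_{w,1}(x)=\sign(x)\max(|x|-w/2,\,0)$. Since
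$|S_{w,p}(x)|\le|x|$, the formulas
\begin{equation}\label{defT}
\bS h=\sum_{\g\in\Gamma}S_{w_\g,p}(h_\g)\,\varphi_\g,\qquad
\T a=\bS\big(a+K^*(g-Ka)\big)
\end{equation}
define maps from $\cH$ to $\cH$. The algorithm is $f^{n+1}=\T f^n$.

Put $s=S_{w,p}(x)$. By definition, $2(x-s)$ is the derivative at $s$ of the
convex function $t\mapsto w|t|^p$, unless $p=1$ and $s=0$, in which case
$|2(x-s)|\le w$. Either way it is the slope of a supporting line:
\begin{equation}\label{support}
w|s|^p+2(x-s)(t-s)\le w|t|^p\qquad\text{for all }t\in\R .
\end{equation}
We shall need nothing else about $S_{w,p}$.

\begin{lemma}\label{step}
If $\|K\|\le1$, then for all $a,z\in\cH$,
\[
\Phi(\T a)+\|\T a-z\|^2\le\Phi(z)+\|a-z\|^2 .
\]
\end{lemma}

\begin{proof}
Write $b=\T a$. Apply \eqref{support} with $w=w_\g$, $x=[a+K^*(g-Ka)]_\g$,
$s=b_\g$, $t=z_\g$, and sum over $\g$:
\[
P(b)+2\langle a-b,\,z-b\rangle+2\langle g-Ka,\,Kz-Kb\rangle\le P(z).
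\]
Expanding the squares shows that
\begin{align*}
2\langle a-b,\,z-b\rangle&=\|b-z\|^2-\|a-z\|^2+\|a-b\|^2,\\
2\langle g-Ka,\,Kz-Kb\rangle&=\|Kb-g\|^2-\|Kz-g\|^2+\|K(a-z)\|^2-\|K(a-b)\|^2 .
\end{align*}
Substituting, and dropping the term $\|K(a-z)\|^2\ge0$, we get
\begin{equation}\label{full}
\Phi(b)+\|b-z\|^2+\big[\,\|a-b\|^2-\|K(a-b)\|^2\,\big]\le\Phi(z)+\|a-z\|^2 .
\end{equation}
The bracket is non-negative because $\|K\|\le1$.
\end{proof}

\begin{remark}\label{complex}
For complex scalars one sets $S_{w,p}(re^{i\theta})=S_{w,p}(r)e^{i\theta}$.
Identifying $\C$ with $\R^2$ and reading ``gradient'' for ``derivative'', we
obtain \eqref{support} with middle term
$2\,\mathrm{Re}\,[(x-s)\overline{(t-s)}]$. The proofs in sections 2--4 then
hold with the inner products in them replaced by their real parts.
\end{remark}

\section{Convergence of the iterates}

The following is Theorem 3.1 of \cite{DDD}, with the value $\|K\|=1$ allowed
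as well.

\begin{theorem}\label{main}
Let $K:\cH\to\cH'$ be linear with $\|K\|\le1$, let $g\in\cH'$ and
$1\le p\le2$, and suppose that $w_\g\ge c>0$ for all $\g\in\Gamma$. Then for
every $f^0\in\cH$, the iterates $f^{n+1}=\T f^n$ converge in the norm of $\cH$
to a minimizer of $\Phi$. If $p>1$ or $K$ is injective, then $\Phi$ has only
one minimizer, so that the limit does not depend on $f^0$.
\end{theorem}

We first prove a lemma that involves only the penalty, and then combine it
with Lemma \ref{step}.

\subsection{Fatou's lemma with a remainder}

\begin{lemma}\label{fatou}
Let $1\le p\le2$ and $w_\g\ge c>0$. If $(v^n)$ is a sequence in $\cH$ with
$\sup_nP(v^n)<\infty$, then there are $\eta>0$, $v\in\cH$ and a subsequence
along which $v^n$ converges weakly to $v$ and
\begin{equation}\label{remainder}
P(v)+\eta\,\|v^n-v\|^2\le P(v^n)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $c|v^n_\g|^p\le P(v^n)$, all the $|v^n_\g|$ are bounded by one number
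$M>0$. Put $\eta=cM^{p-2}$. Because $p\le2$,
\begin{equation}\label{terms}
w_\g|v^n_\g|^p-\eta\,|v^n_\g|^2\ge0\qquad\text{for all }n,\g .
\end{equation}
Summing over $\g$ gives $\eta\|v^n\|^2\le P(v^n)$. The sequence is thus
bounded, and we pass to a subsequence with a weak limit $v$. Then
$v^n_\g\to v_\g$ for each $\g$, and Fatou's lemma, applied to the terms
\eqref{terms}, yields
\[
P(v)-\eta\|v\|^2\le P(v^n)-\eta\|v^n\|^2+o(1).
\]
This is \eqref{remainder}, since
$\|v^n\|^2-\|v\|^2=\|v^n-v\|^2+2\langle v^n-v,v\rangle=\|v^n-v\|^2+o(1)$.
\end{proof}

\subsection{Norm convergence of the $f^n$}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{step}, for all $n\ge0$ and $z\in\cH$,
\begin{equation}\label{key}
\Phi(f^{n+1})+\|f^{n+1}-z\|^2\le\Phi(z)+\|f^n-z\|^2 .
\end{equation}
The choice $z=0$ shows that $\Phi(f^1)<\infty$. The choice $z=f^n$ shows that
$\Phi(f^n)$ is non-increasing; let $m\in[0,\infty)$ be its limit.

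As $P(f^n)\le\Phi(f^1)$ for $n\ge1$, Lemma \ref{fatou} applies to
$(f^n)_{n\ge1}$. Call the weak limit $f^\star$, and put
$d_n=\|f^n-f^\star\|$. Along the subsequence, $Kf^n-g$ converges weakly to
$Kf^\star-g$, so that $\|Kf^\star-g\|^2\le\|Kf^n-g\|^2+o(1)$. Adding this to
\eqref{remainder} gives $\Phi(f^\star)+\eta d_n^2\le m+o(1)$ along the
subsequence. Hence
\begin{equation}\label{gap}
\delta:=m-\Phi(f^\star)\ \ge\ \eta\,\liminf_{n\to\infty}d_n^2\ \ge\ 0 .
\end{equation}
Now take $z=f^\star$ in \eqref{key}. Since $\Phi(f^{n+1})\ge m$,
\[
d_{n+1}^2\le d_n^2-\delta\qquad\text{for all }n .
\]
As the $d_n^2$ are non-negative, this forces $\delta=0$. Thus $(d_n)$ is
non-increasing, and its lower limit is $0$ by \eqref{gap}. Therefore
$f^n\to f^\star$ in norm. Letting $n\to\infty$ in \eqref{key}, we find
$\Phi(f^\star)=m\le\Phi(z)$ for every $z$, so $f^\star$ is a minimizer.

Finally, both terms of $\Phi$ are convex. The discrepancy is strictly convex
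if $K$ is injective, and $P$ is strictly convex on $\{P<\infty\}$ if $p>1$. In
either case two distinct minimizers would have a midpoint with a smaller value
of $\Phi$, which is impossible.
\end{proof}

\section{Regularization properties}

Lemma \ref{fatou} also gives the regularization theorem
\cite[Theorem 4.1]{DDD}, by the usual comparison argument for Tikhonov
functionals (as in \cite{GHS}). We keep the hypotheses of Theorem \ref{main},
and assume that $p>1$ or that $K$ is injective. For $\mu>0$, Theorem
\ref{main} with weights $\mu w_\g$ shows that $\|Kf-g\|^2+\mu P(f)$ has a
unique minimizer, which we denote by $f^\star_{\mu;g}$.

\begin{theorem}\label{reg}
Let $f_o\in\cH$, and suppose that $\cS=\{f;\ Kf=Kf_o\}$ contains an element of
finite penalty. Then $P$ has a unique minimizer $f^\dagger$ on $\cS$. If
$\mu(\epsilon)\to0$ and $\epsilon^2/\mu(\epsilon)\to0$ as $\epsilon\to0$, then
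\[
\lim_{\epsilon\to0}\ \sup_{\|g-Kf_o\|\le\epsilon}
\|f^\star_{\mu(\epsilon);g}-f^\dagger\|=0 .
\]
\end{theorem}

The finiteness hypothesis is implicit in \cite{DDD}, whose proof bounds the
regularized solutions in terms of $P(f^\dagger)$.

\begin{proof}
Let $\rho=\inf_{\cS}P<\infty$. At most one point attains this infimum, since
either $P$ is strictly convex or $\cS=\{f_o\}$. Fix a function $\mu$ as in the
statement, and take any $\epsilon_n\to0$ and $g_n$ with
$\|g_n-Kf_o\|\le\epsilon_n$. Write $\mu_n=\mu(\epsilon_n)$ and
$v^n=f^\star_{\mu_n;g_n}$. Comparing $v^n$ with the elements of $\cS$ gives
\[
\|Kv^n-g_n\|^2+\mu_nP(v^n)\le\epsilon_n^2+\mu_n\rho ,
\]
so that $Kv^n\to Kf_o$ and $P(v^n)\le\rho+o(1)$. The weak limit $v$ provided by
Lemma \ref{fatou} therefore lies in $\cS$, and along the subsequence
\[
\rho\le P(v)\le P(v)+\eta\|v^n-v\|^2\le\rho+o(1).
\]
Hence $P(v)=\rho$, so $f^\dagger=v$ exists, and the subsequence converges to it
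in norm. If the supremum in the statement did not tend to $0$, we could have
chosen $\epsilon_n$ and $g_n$ with $\inf_n\|v^n-f^\dagger\|>0$, a
contradiction.
\end{proof}

\section{Generalizations and comments}

The proof of Theorem \ref{main} adapts easily to extensions of the kind
studied in \cite{CP,CW,DDD}.

\medskip
\noindent\emph{Other penalties.}
Let $P(f)=\sum_\g W_\g(f_\g)$, where each $W_\g:\R\to[0,\infty]$ is convex and
lower semicontinuous, with $W_\g(0)=0$ and $W_\g(t)\ge c\min(|t|,t^2)$. Define
the shrinkage of $x$ to be the minimizer $s$ of $(t-x)^2+W_\g(t)$. Its
optimality condition is \eqref{support} with $W_\g$ in place of $w|\cdot|^p$,
and taking $t=0$ there gives $|s|\le|x|$. So Lemma \ref{step} is unchanged.
If $P(v^n)\le B$, the proof of Lemma \ref{fatou} works with $M=\max(1,B/c)$
and $\eta=c/M$. The iterates thus still converge in norm to a minimizer. This
covers exponents $p_\g\in[1,2]$ that vary with $\g$, different weights for
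positive and negative coefficients, and sign constraints on the coefficients.

\medskip
\noindent\emph{Larger operators.}
It is enough that $\|K\|^2<2$. Inequality \eqref{full} holds for every bounded
$K$. With $z=0$ it gives $\Phi(f^1)<\infty$, and with $z=a=f^n$ it gives
\[
\Phi(f^{n+1})+(2-\|K\|^2)\,\|f^{n+1}-f^n\|^2\le\Phi(f^n).
\]
So $\Phi(f^n)$ is still non-increasing, and
$r_n=\sum_{k\ge n}\|f^{k+1}-f^k\|^2$ is finite and tends to $0$. The bracket in
\eqref{full} is at least $-\|a-b\|^2$, so \eqref{key} holds with $r_{n+1}$ added
on the left and $r_n$ on the right. The proof then goes through with
$d_n^2+r_n$ in place of $d_n^2$.

\medskip
\noindent\emph{The roles of the two lemmas.}
Lemma \ref{step} holds, with the same proof, for any proper lower
semicontinuous convex penalty and the corresponding proximal map. By itself it
cannot give norm convergence. Indeed, if $g=0$, $K$ is an orthogonal projection
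of rank one, and the penalty is $0$ on a closed convex cone and $\infty$ off
it, then the algorithm projects alternately onto a hyperplane and the cone;
Hundal \cite{Hun} showed that this may fail to converge in norm. What the
$\ell^p$-penalties add is the termwise inequality \eqref{terms}.

\end{document}
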